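\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{convention}[equation]{Convention}
\newcommand{\CF}{\widehat{\mathit{CF}}}
\newcommand{\HF}{\widehat{\mathit{HF}}}
\newcommand{\CFA}{\widehat{\mathit{CFA}}}
\newcommand{\CFD}{\widehat{\mathit{CFD}}}
\newcommand{\CFDA}{\widehat{\mathit{CFDA}}}
\newcommand{\alphas}{\boldsymbol{\alpha}}
\newcommand{\betas}{\boldsymbol{\beta}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\HD}{\mathcal{H}}
\newcommand{\DT}{\boxtimes}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}
\title[Nice diagrams and branched double covers]{Nice diagrams and the spectral sequence of a branched double cover}
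\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipshitz, Ozsv\'ath and Thurston developed a pairing theorem for holomorphic polygons in order to identify their bordered Floer spectral sequence for a branched double cover with that of Ozsv\'ath and Szab\'o. We give a short proof of this identification that needs no such theorem. Collapsing the boundary circles of a nice bordered diagram for a link exterior produces a Heegaard multi-diagram in which only bigons and triangles contribute. With these diagrams, the two filtered complexes have the same generators and the same differential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L$ be a link in $S^3$, with branched double cover $Y(L)$. Working over $\mathbb F_2$, as we do throughout, Ozsv\'ath and Szab\'o connected the Khovanov homology of $L$ to the Floer homology of $Y(L)$:

\begin{theorem}[{\cite[Theorem 1.1]{OS}}]\label{thm:OS}
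The reduced Khovanov homology of the mirror of $L$ is the $E_2$-page of a spectral sequence converging to $\HF(Y(L))$.
\end{theorem}

This spectral sequence comes from a complex $X$, filtered by the cube of resolutions, whose differential counts holomorphic polygons with any number of sides. Lipshitz, Ozsv\'ath and Thurston~\cite{I} built a second filtered complex $B$ by tensoring together mapping cones of bordered Floer bimodules, one for each crossing. In a sequel they proved:

\begin{theorem}[{\cite[Theorem 2]{II}}]\label{thm:main}
For any link presented as the plat closure of a braid, the complexes $B$ and $X$ are filtered chain homotopy equivalent. In particular, they induce the same spectral sequence.
\end{theorem}

Their proof rests on a pairing theorem for polygons. It requires moduli spaces of polygons in bordered diagrams, followed through four successive limits: stretching a neck, translating time, shrinking Hamiltonian translates, and dilating time. Our purpose is to prove Theorem~\ref{thm:main} without any of this, by choosing a diagram in which there are no higher polygons to pair.

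The complex $X$ is associated to a framed link in $Y(L)$. Take a nice bordered diagram $\HD$ for the exterior of that link, and collapse each boundary circle to a point. The two $\alpha$-arcs ending on the circle become closed curves meeting once, and these are the two surgery curves needed to define $X$. We call the result the \emph{capped multi-diagram} of $\HD$.

\begin{theorem}\label{thm:cap}
Let $\HD$ be an admissible nice diagram for the exterior of a framed link in a closed oriented three-manifold, with each boundary torus parametrized by the slopes $0$ and $1$. In the capped multi-diagram, no polygon with four or more sides contributes to $X$. Moreover, $X$ is isomorphic, as a filtered complex, to the combinatorial cube $Q(\HD)$ of Definition~\ref{def:Q}.
\end{theorem}

The argument has three steps.
\begin{enumerate}
\item Compute $B$ from nice diagrams for its factors. The answer is $Q(\HD)$, where $\HD$ is the union of these diagrams.
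\item Show that a rigid holomorphic $(n+2)$-gon in the capped multi-diagram satisfies
\[ \iota+n_{\w}+n=1, \]
where $\iota$ and $n_{\w}$ are non-negative intersection numbers. Hence $n\le1$.
\item Match the bigons and triangles with the terms in the differential of $Q(\HD)$.
\end{enumerate}
From bordered Floer theory we need only the usual invariants and pairing theorems of~\cite{LOT1,LOT2}. We use no result of~\cite{II}, and we do not reprove its general pairing theorem for polygons.

\subsection{Organization}
Section~\ref{sec:complexes} recalls the complexes $X$ and $B$. Step~(1) is carried out in Section~\ref{sec:nice}. Steps~(2) and~(3), which prove Theorem~\ref{thm:cap}, occupy Section~\ref{sec:polygons}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:compare}.

\subsection{Further remarks}
Nice diagrams are due to Sarkar and Wang~\cite{SW}. Step~(1) is the gluing argument of~\cite[Chapter 8]{LOT1}, with some boundary circles left unglued. Triangles in nice triple diagrams were counted by Lipshitz, Manolescu and Wang~\cite{LMW} and by Sarkar~\cite{Sarkar}. The lack of a similar method for higher polygons is pointed out in the introductions of~\cite{I} and~\cite{II}, and Theorem~\ref{thm:cap} supplies one.

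The idea of excluding higher polygons by comparing Euler measure with intersections with the diagonal comes from Auroux's computation of the strands algebra~\cite{Auroux}. Reading the chords of the torus algebra as corners of polygons is in the spirit of that paper and of~\cite{HRW}. What we add is the observation that a capped nice diagram is itself a link surgeries multi-diagram to which this kind of argument applies.

\section{The two filtered complexes}\label{sec:complexes}

Here we fix notation for the two constructions and state the known facts about them that we need.

\subsection{The link surgeries complex}\label{sec:X}
We follow~\cite[Section 4]{OS}; see also~\cite[Section 3]{Baldwin}. Fix a framed link with $\ell$ components in a closed oriented three-manifold. A multi-diagram for it is drawn on a closed surface $\Sigma$ of genus $g$ with a basepoint $z$. One starts with a $g$-tuple $\betas$ of attaching circles and $g-\ell$ $\alpha$-circles, which together present the complement of a bouquet (the link with a tree joining its components). For each $k$ one adds circles $\alpha_k^0$ and $\alpha_k^1$, meeting once, that represent the slopes $0$ and $1$ in a punctured copy of the $k$th boundary torus.

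For $v\in\{0,1\}^\ell$, let $\alphas^v$ consist of small Hamiltonian translates of the $g-\ell$ circles and of the $\alpha_k^{v_k}$. Any two translates of one circle are to meet twice. The multi-diagram must be \emph{admissible}: the only non-negative periodic domain missing $z$ is $0$. For each edge $v<v'$ of the cube, the pair $\alphas^v,\alphas^{v'}$ has a top-degree generator $\Theta$.

\begin{convention}\label{conv}
We call the varying curves $\alpha$ to match the bordered notation. In the notation of~\cite{OS}, our multi-diagram is $(-\Sigma,\betas,\{\alphas^v\},z)$. Thus, given an edge path $v^0<\dots<v^n$, the boundary of a polygon from $\x$ to $\y$, oriented using $\Sigma$, runs from $\x$ along $\alphas^{v^0},\dots,\alphas^{v^n}$ to $\y$, turning at the top generators $\Theta_1,\dots,\Theta_n$, and returns along $\betas$.
\end{convention}

Set $X=\bigoplus_v\CF(\Sigma,\alphas^v,\betas,z)$, filtered by $v$. The differential is the sum, over edge paths of all lengths $n\ge0$, of the counts of holomorphic $(n+2)$-gons in $\Sym^g(\Sigma)$ with $n_z=0$ and Maslov index $\mu=1-n$. The filtered chain homotopy type of $X$ is independent of the multi-diagram and the analytic data, by work of Roberts and Baldwin~\cite[Section 5]{Baldwin},~\cite{Roberts}. So, as in~\cite{II}, it suffices to treat one multi-diagram.

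We use the usual small generic perturbations of a symmetric product complex structure~\cite[Section 3]{OSdisks}. They are unperturbed near the diagonal and near $\{q\}\times\Sym^{g-1}(\Sigma)$, for one chosen point $q$ in each region. Holomorphic polygons therefore meet all these divisors positively. Sarkar's formula~\cite[Theorem 4.1]{Sarkar} states that a class $\psi$ of $(n+2)$-gons has
\begin{equation}\label{eq:sarkar}
\mu(\psi)=\iota(\psi)+2e(\psi)-\frac{gn}{2}.
\end{equation}
Here $\iota$ is the intersection number with the diagonal, and $e$ is the Euler measure of the domain, given on a region $R$ by $\chi(R)-\frac14\#\{\text{corners of }R\}$.

Theorem~\ref{thm:OS} uses the link $K_1\cup\dots\cup K_\ell\subset Y(L)$, where $K_k$ is the preimage of a short arc joining the two strands at the $k$th crossing. The slopes $0$ and $1$ correspond to the $0$- and $1$-resolutions.

\subsection{The bordered complex}\label{sec:B}
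Slicing a plat presentation of $L$ between its crossings cuts $Y(L)$ into bordered manifolds $Y_0,\dots,Y_{\ell+1}$ along copies of a surface $F$. The two ends are handlebodies. For $1\le k\le\ell$, the piece $Y_k$ is the mapping cylinder of a Dehn twist along a curve $\gamma\subset F$. Resolving the crossing gives $Y_k^0$ and $Y_k^1$. One of these is $[0,1]\times F$, and the other is its surface-framed surgery along $\gamma$.

Call a homomorphism $f_k\colon\CFDA(Y_k^0)\to\CFDA(Y_k^1)$ a \emph{skein map} if $\Cone(f_k)\simeq\CFDA(Y_k)$. The bordered spectral sequence is defined in~\cite{I} from particular skein maps, using the $\{0,1\}^\ell$-filtered complex
\begin{equation}\label{eq:B}
B=\CFA(Y_0)\DT\Cone(f_1)\DT\cdots\DT\Cone(f_\ell)\DT\CFD(Y_{\ell+1}).
\end{equation}
Its filtered homotopy type depends only on the filtered homotopy types of the factors~\cite[Section 2]{I}. (We use admissible diagrams, so the necessary boundedness conditions hold.)

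Skein maps are constructed as follows. On a genus-one pointed matched circle, number the marked points $a_1,\dots,a_4$ starting from the basepoint. Write $\rho_i=[a_i,a_{i+1}]$, $\rho_{12}=[a_1,a_3]$ and $\rho_{23}=[a_2,a_4]$. Let $\alpha^0$ be the arc ending at $a_1,a_3$, and $\alpha^1$ the arc ending at $a_2,a_4$. Define a $\{0,1\}$-filtered type $D$ structure $C$, with one generator $s_i$ in the idempotent of each $\alpha^i$, by
\begin{equation}\label{eq:C}
\delta^1s_0=\rho_{12}\otimes s_0+(\rho_1+\rho_3)\otimes s_1,\qquad
\delta^1s_1=\rho_{23}\otimes s_1.
\end{equation}
The two graded pieces of $C$ are the invariants of the solid tori that fill along $\alpha^0$ and $\alpha^1$. The whole of $C$ is the invariant of the third solid torus in the surgery triangle~\cite[Section 11.2]{LOT1}.

Let $M_k$ be the exterior of $K_k$ in $Y_k$, parametrized so that filling along $\alpha^i$ gives $Y_k^i$. Let $T_k$ be its trimodule, of type $D$ on the left and of type $A$ on the right and along the torus. By the pairing theorem, $T_k\DT C$ is the cone of a skein map~\cite[Section 3]{I}. In~\cite{I} the maps are then rewritten by explicit formulas. We will not need those formulas, because all skein maps have equivalent filtered cones (Lemma~\ref{lem:unique}).

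\section{Nice bordered diagrams}\label{sec:nice}

This section expresses $B$ in terms of a single nice diagram for the link exterior.

\subsection{The invariants of a nice diagram}
Our bordered diagrams may have several boundary circles. All their basepoints lie in one region, marked $z$. Each $\alpha$-arc has both ends on one circle, and the $\alpha$-curves are linearly independent in homology relative to the boundary. A diagram is \emph{nice} if every region not containing $z$ is a bigon or a rectangle, those at the boundary being rectangles with one side on the boundary and the opposite side on $\betas$.

All domains below avoid $z$. A \emph{half-rectangle} on a chord $\rho$, from $\x$ to $\y$, is an embedded rectangle whose oriented boundary runs from a point of $\x$ along an $\alpha$-arc, along $\rho$, along an $\alpha$-arc to a point of $\y$, and back along $\betas$. The other points of $\x$ and $\y$ must agree. A bigon, rectangle or half-rectangle is \emph{empty} if its interior misses $\x$.

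Let $V(\HD)$ be the vector space spanned by the generators of $\HD$. Let $\partial$ be the endomorphism counting empty embedded bigons and rectangles away from the boundary, and let $m_\rho$ count empty half-rectangles on $\rho$.

\begin{proposition}[{\cite[Theorems 3.3 and 3.4]{SW}, \cite[Chapter 8]{LOT1}}]\label{prop:nice}
For a closed nice diagram, $\CF(\HD)=(V(\HD),\partial)$. Every bordered diagram can be changed by Heegaard moves into an admissible nice diagram $\HD$. Its bordered invariant is $V(\HD)$ with the following operations and no others:
\begin{itemize}
\item the term $\partial$ in the differential;
\item a term $a(-\rho)\otimes m_\rho$ in the differential, for each chord $\rho$ on a type $D$ circle;
\item an ordinary action of the algebra of each type $A$ circle, in which $a(\rho)$ acts by $m_\rho$.
\end{itemize}
\end{proposition}

The case of several boundary circles follows from the case of one by cutting along arcs in the $z$-region, as in~\cite[Section 7.1]{LOT2}. See also~\cite[Theorems 7.14 and 7.15]{Zarev}.

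\begin{definition}\label{def:Q}
Let $\HD$ be a nice diagram whose boundary consists of $\ell$ genus-one pointed matched circles. Write $\alpha_k^0,\alpha_k^1$ for the arcs at the $k$th circle, and $m^k_I$ for the operator $m_{\rho_I}$ there. Let $V^v$ be spanned by the generators that occupy $\alpha_k^{v_k}$ but not $\alpha_k^{1-v_k}$, for every $k$. Define $Q(\HD)=\bigoplus_vV^v$, with differential given on $V^v$ by
\begin{equation}\label{eq:Q}
\partial+\sum_{v_k=0}m^k_{12}+\sum_{v_k=1}m^k_{23}+\sum_{v_k=0}(m^k_1+m^k_3).
\end{equation}
\end{definition}

The last sum consists of maps along edges of the cube, and the other terms preserve $v$. That the square of~\eqref{eq:Q} vanishes will follow from the identifications below.

\subsection{Gluing}
Choose admissible nice diagrams $\HD_0,\dots,\HD_{\ell+1}$ for $Y_0,M_1,\dots,M_\ell,Y_{\ell+1}$. Glue them along the circles corresponding to $F$. The result is a diagram $\HD$ for the exterior of $K_1\cup\dots\cup K_\ell$.

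\begin{proposition}\label{prop:glue}
The diagram $\HD$ is nice and admissible. If~\eqref{eq:B} is computed from the $\HD_k$, with $\Cone(f_k)=T_k\DT C$, then $B\cong Q(\HD)$ as $\{0,1\}^\ell$-filtered complexes.
\end{proposition}

\begin{proof}
Rectangles at the gluing circles join in pairs to form rectangles, so $\HD$ is nice. A non-negative periodic domain restricts to one in each $\HD_k$, so $\HD$ is admissible.

A generator of $B$ is a tuple of generators of the $\HD_k$ occupying complementary arcs at each gluing circle and exactly one arc at each remaining circle. This is the same as a generator of $Q(\HD)$. By Proposition~\ref{prop:nice} and~\eqref{eq:C}, the differential of $B$ is the sum of the operators~\eqref{eq:Q}, computed in each piece separately, and the operators $m_\rho\otimes m_{-\rho}$, for chords $\rho$ on the gluing circles.

Let $P$ be an embedded bigon, rectangle or half-rectangle in $\HD$. The gluing circles miss $\betas$ and pass through the $z$-region, so they cut $P$ along arcs into disks. Each of these disks contains a $\beta$-side of $P$, since otherwise it would give a linear relation among the $\alpha$-arcs of some $\HD_k$. Hence either $P$ lies in one piece, or $P$ is a rectangle cut into two half-rectangles on chords $\rho$ and $-\rho$. Conversely, two such half-rectangles glue to a rectangle, which is empty exactly when both halves are. So the differentials agree.
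\end{proof}

\section{Polygon counting in capped diagrams}\label{sec:polygons}

We now prove Theorem~\ref{thm:cap}. Throughout this section, $\HD$ is as in its statement.

\subsection{The multi-diagram}
Collapse the $k$th boundary circle of $\HD$ to a point $p_k$, for every $k$, to obtain a closed surface $\Sigma$. The arcs $\alpha_k^0$ and $\alpha_k^1$ become circles crossing once, at $p_k$. The boundary rectangles at $\rho_1,\rho_2,\rho_3$ become triangles $R_k^1,R_k^2,R_k^3$, and the fourth quadrant at $p_k$ lies in the $z$-region. See Figure~\ref{fig:p}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[red,thick] (-2,0)--(2,0) node[right]{$\alpha_k^0$};
\draw[red,thick] (0,-1.9)--(0,1.9) node[above]{$\alpha_k^1$};
\draw[blue,thick] (0.6,1.4)--(0,1.4) arc (90:360:1.4)--(1.4,0.6) node[right]{$\beta$};
\fill (0,0) circle (2pt);
\node at (.6,.6){$z$};
\node at (.6,-.55){$R_k^1$};
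\node at (-.6,-.55){$R_k^2$};
\node at (-.6,.55){$R_k^3$};
\end{tikzpicture}
\caption{\textbf{The diagram near $p_k$.} The quadrants in $R_k^1$ and $R_k^3$ are the sharp ones.}
\label{fig:p}
\end{figure}

By the definition of a bordered diagram, $\betas$ and the original $\alpha$-circles present the link exterior with a tree joining its boundary tori drilled out. This is the complement of a bouquet. A neighborhood of $\alpha_k^0\cup\alpha_k^1$ is a punctured copy of the $k$th torus, and the two circles have slopes $0$ and $1$. So we have exactly the starting data of Section~\ref{sec:X}.

Choose thin annuli around all the $\alpha$-circles, old and new, that meet $\betas$ in fibers and are disjoint except for one square of overlap at each $p_k$. Draw the translates forming the $\alphas^v$ as graphs in these annuli, in general position, with translates of the same circle crossing outside the squares. This is the capped multi-diagram. Taking nearest points identifies the vector space $\CF(\Sigma,\alphas^v,\betas,z)$ with $V^v$.

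\begin{lemma}\label{lem:adm}
The capped multi-diagram is admissible.
\end{lemma}

\begin{proof}
Let $P\ge0$ be a periodic domain missing $z$. Its multiplicities outside the annuli define a non-negative periodic domain of $\HD$, so they vanish. Thus $P$ is a combination of the thin periodic domains between Hamiltonian translates. These have signed area zero, so $P=0$.
\end{proof}

\subsection{The index formula}
Let $\w$ consist of one point in each triangle $R_k^2$ and one point in each bigon region of $\HD$ not containing $z$, all outside the annuli. We take $z$ and the points of $\w$ to be among the points $q$ of Section~\ref{sec:X}. Write $n_{\w}$ for the total multiplicity at $\w$.

At each crossing of two $\alpha$-curves, call two opposite quadrants \emph{sharp} and the other two \emph{blunt}. For translates of one circle, the sharp quadrants are those lying between the translates. In the square at $p_k$, they are those opening towards $R_k^1$ and $R_k^3$. Assign the angle $0$ to sharp quadrants, $\pi$ to blunt ones, and $\pi/2$ to all quadrants at $\alpha$--$\beta$ crossings. For a region $R$ put
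\begin{equation}\label{eq:kappa}
\kappa(R)=\chi(R)-\frac1{2\pi}\sum_{\text{corners}}(\pi-\text{angle}),
\end{equation}
and extend linearly to domains. At every crossing, adjacent angles add up to $\pi$. So~\eqref{eq:kappa} remains valid for any subsurface made up of regions, just as for the Euler measure.

\begin{lemma}\label{lem:kappa}
Every domain $P$ missing $z$ has $\kappa(P)=\frac12n_{\w}(P)$.
\end{lemma}

\begin{proof}
It suffices to check the regions of the multi-diagram, which are of two kinds. A region of the first kind is a slightly shrunken region of the unperturbed diagram, possibly with extra blunt corners, which do not affect $\kappa$. Here $\kappa=\frac12$ for bigons and for $R_k^2$, while $\kappa=0$ for rectangles and for $R_k^1,R_k^3$.

A region of the second kind is a disk lying between consecutive strands in an annulus. Each of its two ends is a sharp corner, an edge with two right angles, or an edge with one sharp and one blunt corner. Its remaining corners are blunt. Each end contributes $\pi$ to the sum in~\eqref{eq:kappa}, so $\kappa=0$.
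\end{proof}

\begin{proposition}\label{prop:index}
A holomorphic $(n+2)$-gon counted in the differential of $X$ satisfies
\[ \iota+n_{\w}+n=1. \]
Consequently $n\le1$, and $\iota=n_{\w}=0$ if $n=1$.
\end{proposition}

\begin{proof}
Let $P$ be its domain. At a crossing $c$ of two $\alpha$-curves, let $\sigma_c$ be the sum of the two sharp multiplicities of $P$ minus the sum of the two blunt ones. Comparing the definitions of $e$ and $\kappa$ gives
\[ e(P)=\kappa(P)+\tfrac14\sum_c\sigma_c. \]
We have $\sigma_c=0$ unless $c$ is one of the $gn$ points of $\Theta_1,\dots,\Theta_n$. At those points $\sigma_c=1$, because the boundary of a sharp quadrant turns from $\alphas^{v^{i-1}}$ to $\alphas^{v^i}$, as in Convention~\ref{conv}. For translates of one circle this property characterizes the top generator. At $p_k$ it holds because $\rho_1$ and $\rho_3$ lead from $\alpha_k^0$ to $\alpha_k^1$.

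Thus $2e(P)=n_{\w}+gn/2$, and~\eqref{eq:sarkar} becomes $\mu=\iota+n_{\w}$. Finally, $\mu=1-n$, and both intersection numbers are non-negative.
\end{proof}

\subsection{Bigons and triangles}

\begin{lemma}\label{lem:bigons}
The differential of $\CF(\Sigma,\alphas^v,\betas,z)$ is $\partial+\sum_{v_k=0}m^k_{12}+\sum_{v_k=1}m^k_{23}$.
\end{lemma}

\begin{proof}
A region $R$ of $(\Sigma,\alphas^v,\betas)$ missing $z$ has only right angles, so $e(R)=\kappa(R)\ge0$. It has at least one corner, since otherwise it would be a periodic domain. So it is a bigon or a rectangle. The diagram is therefore nice, and its differential counts empty embedded bigons and rectangles $P$. In listing them we may take $\alphas^v$ to be unperturbed.

Those containing no $p_k$ are counted by $\partial$. Suppose $p_k\in P$. Since the $z$-region touches $p_k$, this point lies on a side of $P$. Then $P$ covers $R_k^1\cup R_k^2$ if $v_k=0$, and $R_k^2\cup R_k^3$ if $v_k=1$. In both cases it contains the point of $\w$ in $R_k^2$. But $n_{\w}(P)=2\kappa(P)$ is $0$ for a rectangle and $1$ for a bigon. So $P$ is a bigon, and contains no other $p_j$. Such bigons are exactly the images of the half-rectangles on $\rho_{12}$ (if $v_k=0$) or $\rho_{23}$ (if $v_k=1$) at the $k$th circle.
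\end{proof}

\begin{lemma}\label{lem:triangles}
The triangle map along an edge $v<v'$ in the $k$th direction is $m_1^k+m_3^k$.
\end{lemma}

\begin{proof}
Let $S=\Sigma\setminus(\{z\}\cup\w)$. Its universal cover $\widetilde S$ is a plane, and the attaching circles lift to properly embedded lines. By Lemma~\ref{lem:kappa}, any compact disk in $\widetilde S$ bounded by arcs of these lines has $\kappa=0$. In particular, \emph{a $\beta$-line meets an $\alpha$-line at most once}: otherwise they would bound a disk with two corners, which has $\kappa\ge\frac12$.

Let $u$ be a holomorphic triangle that is counted. By Proposition~\ref{prop:index} and positivity, $u$ lies in $\Sym^g(S)$ and misses the diagonal. Its source is simply connected, so $u$ splits into $g$ maps of a triangle to $S$, one for each point of $\Theta$. Lift one of them to $\widetilde S$. Its sides lie on lines $a$, $a'$ and $b$ over $\alphas^v$, $\alphas^{v'}$ and $\betas$. Its domain in $\widetilde S$ is non-negative, because the map is holomorphic near the preimages of the points $q$. There are two cases.

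\emph{Case 1: $a$ and $a'$ lie over translates of the same circle.} They lie in one lifted annulus, and $b$ meets them only at the ends of one short segment of a fiber. The domain is the area between $a$ and $a'$, from the $\Theta$-corner to this segment, with a sign that changes at each crossing of $a$ and $a'$. As the domain is non-negative, there is no such crossing on the way. So it is the usual small triangle, cut from a thin bigon, that joins a point of $\x$ to its nearest point.

\emph{Case 2: $a$ and $a'$ lie over $\alpha_k^0$ and $\alpha_k^1$.} Here we may ignore the perturbation. All crossings of $a$ and $a'$ lie over $p_k$, so they have the same sign. Two lines in a plane cross with alternating signs, so there is only one crossing. Hence $a$, $a'$ and $b$ bound an embedded triangle $T$, which is the domain. Since $\kappa(T)=0$, its angles must be $\pi/2$, $\pi/2$ and $0$.

Thus $T$ begins at its sharp corner with a lift of $R_k^1$ or $R_k^3$. If this is not all of $T$, cross its $\beta$-side. The next region has $\kappa=0$ and has sides on both $a$ and $a'$. These lines do not meet again, so it is a rectangle. Continuing, we find that $T$ is the initial triangle followed by a row of rectangles. Each region in the row has exactly one side on each of $a$ and $a'$. These sides project to consecutive edges of $\alpha_k^0$ and of $\alpha_k^1$ that never return to $p_k$, so they are distinct. Therefore $T$ embeds in $\Sigma$, as the image of a half-rectangle on $\rho_1$ or $\rho_3$. It is empty, as no $\alpha$-curve enters its interior.

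Conversely, a half-rectangle on $\rho_1$ or $\rho_3$ starting at $\x$ becomes an embedded triangle with $\kappa=0$. It therefore misses $\w$, and is a row of regions as above. In particular, it is disjoint from the small triangles of Case~1, of which there is exactly one at each other point of $\x$. Together these form $g$ disjoint embedded triangles. Such a class has index $0$ and contributes $1$, by the Riemann mapping theorem; see~\cite[Section 2.3]{LMW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
By Lemma~\ref{lem:adm}, the capped multi-diagram defines a complex $X$. By Proposition~\ref{prop:index}, only bigons and triangles contribute. By Lemmas~\ref{lem:bigons} and~\ref{lem:triangles}, their counts add up to~\eqref{eq:Q}.
\end{proof}

\section{Comparing the spectral sequences}\label{sec:compare}

We first check that the choice of skein maps does not matter, and then deduce the main theorem.

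\subsection{Uniqueness of the skein maps}
Uniqueness is obtained in~\cite{I} by an explicit computation. The version we need has a formal proof.

\begin{lemma}\label{lem:unique}
The cones of any two skein maps for the same crossing are homotopy equivalent as $\{0,1\}$-filtered bimodules.
\end{lemma}

\begin{proof}
Let $I$, $N$ and $D$ be the type $DA$ bimodules of $[0,1]\times F$, of its surgery along $\gamma$, and of the Dehn twist. Write $[\,\cdot\,,\cdot\,]$ for homotopy classes of homomorphisms. By~\cite{LOT2}, $\DT$ is a bifunctor on the homotopy category, with unit $I$. Also, tensoring with the type $DD$ identity bimodule is an equivalence. Our morphism spaces are therefore finite-dimensional, since the corresponding type $DD$ morphism complexes are.

After surface-framed surgery along $\gamma$, a parallel copy of $\gamma$ is a $0$-framed unknot. Further $\pm1$-surgery on it changes nothing. Further $0$-surgery adds an $S^1\times S^2$ summand, which doubles the bimodule. So the pairing theorem gives
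\[ N\DT D\simeq N,\qquad N\DT N\simeq N\oplus N. \]

Let $f\colon I\to N$ be a skein map. The cone of $\id_N\DT f$ is $N\DT D$, so there is an exact sequence
\[ [N\DT D,N]\longrightarrow[N\DT N,N]\longrightarrow[N,N]. \]
Its terms have dimensions $d$, $2d$ and $d$, so the second map is onto. Choose $r\colon N\DT N\to N$ with $r\circ(\id_N\DT f)=\id_N$. For any $h\in[I,N]$,
\[ r\circ(h\DT\id_N)\circ f=r\circ(\id_N\DT f)\circ h=h. \]
Hence every skein map generates $[I,N]$ as a left module over $E=[N,N]$.

Given a second skein map $f'$, write $f'=af$ and $f=bf'$, and let $J$ be the annihilator of $f$. Then $1-ba\in J$, so $Ea+J=E$. In a finite-dimensional algebra this implies that $a+J$ contains a unit $u$ (Bass's theorem~\cite[(20.9)]{Lam}). Thus $f'=uf$, and the homotopy equivalences $\id_I$ and $u$ induce a filtered homotopy equivalence of cones. For skein maps $N\to I$, reverse all arrows.
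\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose admissible nice diagrams $\HD_0,\dots,\HD_{\ell+1}$, with union $\HD$. By Lemma~\ref{lem:unique}, we may compute $B$ from these diagrams and the cones $T_k\DT C$ without changing its $\{0,1\}^\ell$-filtered homotopy type. Proposition~\ref{prop:glue} and Theorem~\ref{thm:cap} then give isomorphisms of $\{0,1\}^\ell$-filtered complexes
\[ B\cong Q(\HD)\cong X, \]
where $X$ is computed from the capped multi-diagram of $\HD$. Any other multi-diagram gives a filtered homotopy equivalent complex, as recalled in Section~\ref{sec:X}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Auroux} D.~Auroux, \emph{Fukaya categories of symmetric products and bordered Heegaard-Floer homology}, J. G\"okova Geom. Topol. \textbf{4} (2010), 1--54.

\bibitem{Baldwin} J.~Baldwin, \emph{On the spectral sequence from Khovanov homology to Heegaard Floer homology}, Int. Math. Res. Not. (2011), no.~15, 3426--3470.

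\bibitem{HRW} J.~Hanselman, J.~Rasmussen and L.~Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. \textbf{37} (2024), 391--498.

\bibitem{Lam} T.~Y.~Lam, \emph{A first course in noncommutative rings}, 2nd ed., Grad. Texts in Math. 131, Springer, 2001.

\bibitem{LMW} R.~Lipshitz, C.~Manolescu and J.~Wang, \emph{Combinatorial cobordism maps in hat Heegaard Floer theory}, Duke Math. J. \textbf{145} (2008), 207--247.

\bibitem{LOT1} R.~Lipshitz, P.~Ozsv\'ath and D.~Thurston, \emph{Bordered Heegaard Floer homology}, Mem. Amer. Math. Soc. \textbf{254} (2018), no.~1216.

\bibitem{LOT2} R.~Lipshitz, P.~Ozsv\'ath and D.~Thurston, \emph{Bimodules in bordered Heegaard Floer homology}, Geom. Topol. \textbf{19} (2015), 525--724.

\bibitem{I} R.~Lipshitz, P.~Ozsv\'ath and D.~Thurston, \emph{Bordered Floer homology and the spectral sequence of a branched double cover I}, J. Topol. \textbf{7} (2014), 1155--1199.

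\bibitem{II} R.~Lipshitz, P.~Ozsv\'ath and D.~Thurston, \emph{Bordered Floer homology and the spectral sequence of a branched double cover II: the spectral sequences agree}, J. Topol. \textbf{9} (2016), 607--686.

\bibitem{OSdisks} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. \textbf{159} (2004), 1027--1158.

\bibitem{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. \textbf{194} (2005), 1--33.

\bibitem{Roberts} L.~Roberts, \emph{Notes on the Heegaard-Floer link surgery spectral sequence}, arXiv:0808.2817.

\bibitem{Sarkar} S.~Sarkar, \emph{Maslov index formulas for Whitney $n$-gons}, J. Symplectic Geom. \textbf{9} (2011), 251--270.

\bibitem{SW} S.~Sarkar and J.~Wang, \emph{An algorithm for computing some Heegaard Floer homologies}, Ann. of Math. \textbf{171} (2010), 1213--1236.

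\bibitem{Zarev} R.~Zarev, \emph{Bordered Floer homology for sutured manifolds}, arXiv:0908.1106.

\end{thebibliography}
\end{document}
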